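\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}
\ytableausetup{smalltableaux,centertableaux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}

\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ctype}{\mathrm{ctype}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}

\title[Higher Specht bases for Garsia--Procesi modules]{A short proof of the higher Specht basis conjecture for Garsia--Procesi modules}
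\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chou and Hanada conjectured that the higher Specht polynomials whose catabolizability type dominates $\mu$ form a basis of the Garsia--Procesi module $R_\mu$. Chou, Gillespie, and Hanada proved this for three row shapes and for hook shapes, by two separate arguments.

We give one short argument that applies to every partition $\mu$. It combines a Garnir relation with a reduction modulo the Tanisaki ideal, both of which lower the same quadratic weight on monomials.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The coinvariant ring $R_n=\CC[x_1,\ldots,x_n]/(e_1,\ldots,e_n)$ has dimension $n!$ and carries the regular representation of the symmetric group $\Sn$. Its quotients include the Garsia--Procesi modules $R_\mu$, for $\mu\vdash n$, which are the cohomology rings of Springer fibers \cite{GP}. One would like bases of these rings that exhibit their decompositions into irreducibles. The model is the irreducible module $V_\lambda$ itself, with its basis of \textbf{Specht polynomials}
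\[
g_T=\prod_{\substack{i\text{ above }j\\ \text{in a column of }T}}(x_i-x_j),
\]
where $T$ runs over the set $\SYT(\lambda)$ of standard Young tableaux of shape $\lambda$.

\begin{definition}
A basis of an $\Sn$-module $M$ is a \textbf{higher Specht basis} if it is a disjoint union of sets, each of which is the image of some $\{g_T:T\in\SYT(\lambda)\}$ under an equivariant embedding $V_\lambda\to M$.
\end{definition}

For a tableau $T$ with row group $\mathcal R(T)$ and column group $\mathcal C(T)$, and a tableau $S$ of the same shape with cocharge labels $\cc(S)$, the \textbf{higher Specht polynomial} is
\[
F_T^S=\varepsilon_T\prod_{\text{boxes }b}x_{T(b)}^{\cc(S)(b)},
\qquad\text{where}\qquad
\varepsilon_T=\sum_{\tau\in\mathcal C(T)}\sum_{\rho\in\mathcal R(T)}(-1)^\tau\tau\rho .
\]
Ariki, Terasoma, and Yamada \cite{ATY} showed that the $F_T^S$ with $S$ and $T$ standard form a higher Specht basis of $R_n$. Two extensions to $R_\mu$ have been proposed:
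\[
\BBB_\mu=\{F_T^S: S\in\SYT^{\unrhd\mu},\ T\in\SYT(\sh(S))\},\qquad
\BBB'_\mu=\{F_T^Z: Z\in\SSYT_\mu,\ T\in\SYT(\sh(Z))\}.
\]
Here $\SYT^{\unrhd\mu}$ consists of the standard tableaux whose catabolizability type dominates $\mu$, and $\SSYT_\mu$ of the semistandard tableaux of content $\mu$. Gillespie and Rhoades \cite{GR} conjectured that $\BBB'_\mu$ is a basis, and proved this for two rows. Chou and Hanada \cite{CH} disproved that conjecture, proposed $\BBB_\mu$ instead, and proved their own conjecture for two rows. Chou, Gillespie, and Hanada \cite[Theorem 1.4]{CGH} then showed that if $\mu$ has at most three rows or is a hook, then $\BBB_\mu$ is a basis and equals $\BBB'_\mu$. We give a simpler proof of their theorem, in which the basis statement needs no restriction on $\mu$.

\begin{theorem}\label{thm:main}
For every partition $\mu$, the set $\BBB_\mu$ is a higher Specht basis of $R_\mu$. If $\mu$ has at most three rows or is a hook, then also $\BBB_\mu=\BBB'_\mu$.
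\end{theorem}

To our knowledge, the first statement is new for all shapes not covered in \cite{CGH}.

\subsection{The method and earlier work}

For three rows, the proof in \cite{CGH} is a double induction on $\mu$, together with a case analysis of the signs that arise when $F_T^S$ acts by differentiation on a Specht polynomial. For hooks, it specializes Gillespie's basis of the hook shape Garsia--Haiman modules \cite{Gil}.

We show instead that $\BBB_\mu$ spans. Apply a Young symmetrizer to any monomial, and view the exponents as a filling with sorted rows. If the filling is not semistandard, a Garnir relation rewrites the polynomial. If it is not a cocharge word of catabolizability type $\unrhd\mu$, a relation in $R_\mu$ rewrites it. Our main observation is that both steps lower the weight $\sum_i(nu_i+i)^2$ of the exponent word $u$. The rewriting therefore terminates, and the fillings that remain are those used in $\BBB_\mu$.

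The ingredients have antecedents. The Garnir relation is classical. Proposition \ref{prop:heaviest} is a version, for our weight, of the leading term results of Carlsson and Chou \cite{CC} and Hanada \cite{Han}. Its proof borrows the passage to a tensor product of coinvariant rings from \cite{CC}, the use of the columns produced by Blasiak's algorithm from \cite{Han}, and the straightening to descent monomials from Garsia and Stanton \cite{GS} and Allen \cite{Allen}. The count in Lemma \ref{lem:reduce} is the analogue for invariants of the treatment of anti-invariants in \cite{CC,Han}. All of these steps are proved below. Apart from textbook material \cite{Fulton,EC2}, we quote only Theorems \ref{thm:blasiak} and \ref{thm:character}, which are background results in \cite{CGH} as well. In particular, the theorem of \cite{ATY} is recovered as the case $\mu=(1^n)$.

\subsection{Outline}
Section \ref{sec:prelim} fixes notation and compares $\BBB_\mu$ with $\BBB'_\mu$. Section \ref{sec:straighten} introduces the weight and the Garnir relation. Section \ref{sec:proof} proves that $\BBB_\mu$ is a basis, assuming one nonvanishing statement, which is proved in Section \ref{sec:nonzero}.

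\section{Preliminaries}\label{sec:prelim}

Let $\NN=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. We write $\unrhd$ for dominance order, $\mu'$ for the conjugate of $\mu$, and $K_{\lambda\mu}$ for the Kostka numbers. The Robinson--Schensted insertion and recording tableaux of a permutation $w$ are $P(w)$ and $Q(w)$.

Diagrams are drawn in French notation, with rows indexed $0,1,2,\ldots$ from the bottom. We number the boxes of a shape $\lambda\vdash n$ by $1,\ldots,n$ in \textbf{reading order}: the rows are taken from top to bottom, and each is read from left to right. Once $\lambda$ is fixed, \textit{we identify a filling of $\lambda$ with its reading word} $u\in\NN^n$. A filling is \textbf{row sorted} if its rows weakly increase. A standard tableau $S$ satisfies $P(S)=S$.

The \textbf{cocharge word} $\cc(w)\in\NN^n$ of a permutation $w=w_1\cdots w_n$ is obtained by replacing each letter with a label. The letter $1$ has label $0$. The label of $k+1$ equals that of $k$ if $k+1$ lies to the right of $k$, and is one larger otherwise. Since labels never decrease in this process, and go up exactly at leftward steps,
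\begin{equation}\label{eq:order}
w_i<w_j\iff \cc(w)_i\le\cc(w)_j\qquad\text{for all }i<j.
\end{equation}
Thus $\cc(w)$ determines $w$. As fillings of $\lambda$, the word $\cc(w)$ is row sorted exactly when $w$ is, and it is semistandard exactly when $w$ is standard.

For $Z\in\SSYT_\mu$, the labels $\cc(Z)$ are assigned one subword at a time. Start at the rightmost $1$ of the reading word. From a chosen $k$, pass to the nearest $k+1$ on its left, or to the rightmost $k+1$ if there is none on its left, and stop when no $k+1$ is available. Label the chosen subword as a permutation, remove it, and repeat.

\subsection{Catabolizability type}

The \textbf{catabolizability type} of a standard tableau $S$ is a partition $\ctype(S)$, originally defined using catabolism \cite{Las,SW}. We need only Blasiak's description of it. As in \cite{Han}, we record which position creates each box.

\begin{alg}[\cite{Bla}]\label{alg}
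Given a permutation $w$, let $u=\cc(w)$ and start with the empty diagram. In pass $s=0,1,2,\ldots$, visit the unplaced positions $i\in[n]$ in decreasing order. If adding a box to row $u_i+s$ gives a partition shape, add that box and place $i$ in it; otherwise skip $i$. Let $U(w)$ be the filling obtained when all positions are placed.
\end{alg}

\begin{theorem}[Blasiak {\cite[Section 3]{Bla}}]\label{thm:blasiak}
For every permutation $w$, Algorithm \ref{alg} terminates and $U(w)$ has shape $\ctype(P(w))$.
\end{theorem}

\begin{example}\label{ex:alg}
If $w=415236$, then $\cc(w)=101001$. Position $6$ is skipped in pass $0$ and placed in pass $1$, and
\[
U(w)=\ytableaushort{6,31,542}\,,\qquad \ctype(P(w))=(3,2,1).
\]
\end{example}

\subsection{Garsia--Procesi modules}

For $Y\subseteq[n]$, let $e_d(Y)$ be the elementary symmetric polynomial of degree $d$ in the $x_i$ with $i\in Y$. The \textbf{Tanisaki ideal} and the \textbf{Garsia--Procesi module} are
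\[
I_\mu=\bigl(e_d(Y): |Y|=n-k,\ d>\mu'_1+\cdots+\mu'_k-k\bigr),\qquad R_\mu=\CC[x_1,\ldots,x_n]/I_\mu .
\]

\begin{theorem}\label{thm:character}
Let $\lambda,\mu\vdash n$.
\begin{enumerate}
\item \textup{(See \cite{GP}.)} The multiplicity of $V_\lambda$ in $R_\mu$ is $K_{\lambda\mu}$.
\item \textup{(Lascoux \cite{Las}; see also \cite{SW}.)} The number of tableaux of shape $\lambda$ in $\SYT^{\unrhd\mu}$ is $K_{\lambda\mu}$.
\end{enumerate}
\end{theorem}

Together these give an isomorphism of ungraded $\Sn$-modules
\begin{equation}\label{eq:character}
R_\mu\cong\bigoplus_{S\in\SYT^{\unrhd\mu}}V_{\sh(S)} .
\end{equation}

\subsection{Agreement of the two constructions for three rows and hooks}

We first prove the second assertion of Theorem \ref{thm:main}, which is not used later. The bijections are those of \cite[Section 2]{CGH}.

\begin{proposition}\label{prop:equal}
If $\mu$ is a hook or has at most three rows, then $\BBB_\mu=\BBB'_\mu$.
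\end{proposition}

\begin{proof}
It suffices to find, for each shape $\lambda$, an injection $Z\mapsto S$ from the tableaux of shape $\lambda$ in $\SSYT_\mu$ to those in $\SYT^{\unrhd\mu}$, such that $\cc(S)=\cc(Z)$. By Theorem \ref{thm:character}(2), it is then a bijection.

For $\mu=(k,1^{n-k})$, let $S$ be the standardization of $Z$, which determines $Z$. The first subword of $Z$ consists of the rightmost $1$ and all larger letters, so $\cc(S)=\cc(Z)$. At least $k$ labels are $0$, and Algorithm \ref{alg} places all of their positions in row $0$. Hence $\ctype(S)_1\ge k$, which implies $\ctype(S)\unrhd\mu$.

For $\mu=(\mu_1,\mu_2,\mu_3)$, with zero parts allowed, we can write
\[
Z=3^{\lambda_3}\mid 2^p\,3^{\lambda_2-p}\mid 1^{\mu_1}\,2^{\mu_2-p}\,3^q,\qquad q=p+\lambda_1-\mu_1-\mu_2,
\]
where exponents denote repetition and bars separate rows. The first $p$ subwords use the middle row $2$s, with label $1$. The first $\lambda_3$ of these continue to the top row, with label $2$. Each of the next $p-\lambda_3$ takes the rightmost unused $3$, if there is one, with label $1$. Later subwords use the bottom row $2$s, with label $0$, and they give label $1$ to a middle row $3$ and label $0$ to a bottom row $3$. Therefore
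\[
\cc(Z)=2^{\lambda_3}\mid 1^{\lambda_2}\mid 0^{\lambda_1-d}\,1^d,\qquad d=\min(p-\lambda_3,\,q).
\]
Since $d$ is a strictly increasing function of $p$, this filling determines $Z$.

No box of $Z$ lies above a $3$, so $\lambda_2\le\lambda_1-q\le\lambda_1-d$. Also $\lambda_3+d\le p\le\lambda_2$. Thus $\cc(Z)$ is semistandard, and each positive label $\ell$ in it occurs to the left of some $\ell-1$ in the reading word. Its standardization $S$ is therefore a standard tableau with $\cc(S)=\cc(Z)$. On this word, Algorithm \ref{alg} places all but the last $d$ positions in pass $0$, and places those $d$ in row $2$ in pass $1$. So $\ctype(S)=(\lambda_1-d,\lambda_2,\lambda_3+d)$. This dominates $\mu$, because $\lambda_1-d\ge\lambda_1-q\ge\mu_1$ and $\lambda_3+d\le\lambda_3+q\le\mu_3$.
\end{proof}

\section{Straightening higher Specht polynomials}\label{sec:straighten}

For $u\in\NN^n$, write $\xx^u=x_1^{u_1}\cdots x_n^{u_n}$. Permutations act on words by moving their entries, so that $\sigma\xx^u=\xx^{\sigma u}$.

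\begin{definition}
The \textbf{heights} and the \textbf{weight} of $u\in\NN^n$, or of $\xx^u$, are
\[
h_i(u)=nu_i+i,\qquad \wt(u)=\sum_{i=1}^n h_i(u)^2 .
\]
\textbf{Lighter} means of strictly smaller weight. A \textbf{heaviest monomial} of a polynomial is one of maximal weight among those with nonzero coefficient; there may be several.
\end{definition}

The heights of a word are distinct positive integers. (They form the window of an extended affine permutation; see \cite{BlaAffine} for the link between such permutations and cocharge.) The weight has the following property:
\begin{equation}\label{eq:swap}
\text{if $i<j$ and $u_i>u_j$, then swapping $u_i$ and $u_j$ raises the weight,}
\end{equation}
the increase being $2n(j-i)(u_i-u_j)$.

Fix a shape $\lambda\vdash n$. Let $\mathcal R$ and $\mathcal C$ be the groups of permutations of the box numbers that preserve each row and each column, respectively, and set
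\[
\alpha=\sum_{\rho\in\mathcal R}\rho,\qquad \beta=\sum_{\tau\in\mathcal C}(-1)^\tau\tau,\qquad \varepsilon=\beta\alpha .
\]
Let $\overline u$ be the result of sorting the rows of $u$. Then $\varepsilon\xx^u=\varepsilon\xx^{\overline u}$, and by \eqref{eq:swap}, every other word in the $\mathcal R$-orbit of $\overline u$ is lighter than $\overline u$.

\begin{lemma}\label{lem:garnir}
If $v$ is row sorted but not semistandard, then $\varepsilon\xx^v$ is a linear combination of polynomials $\varepsilon\xx^u$ with $u$ row sorted and lighter than $v$.
\end{lemma}

\begin{proof}
Choose a box $i$ directly above a box $j$ with $v_i\le v_j$. Let $A$ consist of $i$ and the boxes to its left in its row, and let $B$ consist of $j$ and the boxes to its right in its row. Every entry of $v$ in $A$ is at most every entry in $B$. Let $G$ be the group of all permutations of $A\cup B$.

If the row of $j$ has length $\ell$, then $|A\cup B|=\ell+1$. For each $\rho\in\mathcal R$, the set $\rho(A\cup B)$ lies in the first $\ell$ columns, so it contains two boxes of one column. Their transposition fixes $\rho\sum_{\sigma\in G}\xx^{\sigma v}$, so $\beta$ annihilates this polynomial. Summing over $\rho$ gives the Garnir relation
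\begin{equation}\label{eq:garnir}
\sum_{\sigma\in G}\varepsilon\xx^{\overline{\sigma v}}=0 .
\end{equation}

Up to order within rows, $\overline{\sigma v}$ arises from $v$ by trading some entries of $A$ for equally many entries of $B$. Starting from $\overline{\sigma v}$, swap these entries back one pair at a time. The upper row comes first in reading order, so by \eqref{eq:swap} each swap either leaves the word unchanged or raises its weight. We end in the $\mathcal R$-orbit of $v$. Hence $\overline{\sigma v}$ is either equal to $v$ or lighter than $v$. Equality occurs at least for $\sigma=\mathrm{id}$, so we can solve \eqref{eq:garnir} for $\varepsilon\xx^v$.
\end{proof}

\section{Proof of the Chou--Hanada conjecture for all shapes}\label{sec:proof}

Fix $\mu\vdash n$, keep the notation of Section \ref{sec:straighten}, and let
\[
D_\mu=\{\cc(w): w\in\Sn,\ P(w)\in\SYT^{\unrhd\mu}\}.
\]
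Besides \eqref{eq:character}, we need one fact about $I_\mu$. It is proved in Section \ref{sec:nonzero}.

\begin{proposition}\label{prop:heaviest}
If $u\in D_\mu$, then $\xx^u$ is not a heaviest monomial of any element of $I_\mu$.
\end{proposition}

\begin{lemma}\label{lem:reduce}
If $v$ is row sorted and $v\notin D_\mu$, then $\varepsilon\xx^v$ is congruent modulo $I_\mu$ to a linear combination of polynomials $\varepsilon\xx^u$ with $u$ row sorted and lighter than $v$.
\end{lemma}

\begin{proof}
Let $W$ be the set of row sorted words in $D_\mu$. Distinct row sorted words have disjoint $\mathcal R$-orbits, and each has the largest weight in its orbit. So Proposition \ref{prop:heaviest} implies:
\begin{itemize}
\item[$(*)$] In a relation $\sum_u c_u\,\alpha\xx^u\in I_\mu$ among row sorted words, no word of maximal weight among those with $c_u\ne0$ belongs to $W$.
\end{itemize}
In particular, the elements $\alpha\xx^u$ with $u\in W$ are linearly independent in $\alpha R_\mu$.

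We count them. By \eqref{eq:order}, they correspond to the row sorted permutations $w$ with $P(w)\in\SYT^{\unrhd\mu}$. Since $w$ and $Q(w)$ have the same descent set, $w$ is row sorted exactly when $Q(w)$ is the standardization of a semistandard tableau of content $(\ldots,\lambda_2,\lambda_1)$. There are $K_{\kappa\lambda}$ such tableaux of any given shape $\kappa$, and $K_{\kappa\lambda}=\dim\alpha V_\kappa$ by Young's rule. By \eqref{eq:character},
\[
|W|=\sum_{S\in\SYT^{\unrhd\mu}}\dim\alpha V_{\sh(S)}=\dim\alpha R_\mu .
\]

Our elements are thus a basis of $\alpha R_\mu$, so there is a relation $\alpha\xx^v-\sum_{u\in W}c_u\,\alpha\xx^u\in I_\mu$. By $(*)$, every $u\in W$ with $c_u\ne0$ is lighter than $v$. Now apply $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each shape $\lambda$, the space $\varepsilon R_\mu$ is spanned by the $\varepsilon\xx^v$ with $v$ row sorted. By Lemmas \ref{lem:garnir} and \ref{lem:reduce} and induction on the weight, it is already spanned by those for which $v$ is semistandard and lies in $D_\mu$. By \eqref{eq:order}, such a $v$ equals $\cc(S)$ for a standard tableau $S=P(S)\in\SYT^{\unrhd\mu}$ of shape $\lambda$.

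For $T\in\SYT(\lambda)$, let $w_T$ be the permutation sending $i$ to the entry of $T$ in box $i$. Then $\varepsilon_T=w_T\varepsilon w_T^{-1}$, so
\[
F_T^S=w_T\,\varepsilon\,\xx^{\cc(S)} .
\]
Recall that $g_T\mapsto w_T\varepsilon$ defines an isomorphism $V_\lambda\to\CC[\Sn]\varepsilon$, and that $\varepsilon V_\lambda\neq0$ \cite[Chapter 7]{Fulton}. By the first fact, for each $S$ the map $g_T\mapsto F_T^S$ is equivariant, and its image is the submodule generated by $\varepsilon\xx^{\cc(S)}$. By the second, $\varepsilon R_\mu$ generates the $V_\lambda$-isotypic component of $R_\mu$. Letting $\lambda$ vary, we conclude that $\BBB_\mu$ spans $R_\mu$.

By \eqref{eq:character}, the number of pairs $(S,T)$ indexing $\BBB_\mu$ is $\dim R_\mu$. So $\BBB_\mu$ is a basis, and the maps $g_T\mapsto F_T^S$ make it a higher Specht basis. The remaining assertion is Proposition \ref{prop:equal}.
\end{proof}

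\begin{example}
For $\lambda=\mu=(2,2)$, the set $W$ consists of
\[
\ytableaushort{00,00}\qquad\ytableaushort{01,00}\qquad\ytableaushort{11,00}\,.
\]
Only the last filling is semistandard, so $\varepsilon R_\mu$ is spanned by $\varepsilon(x_1x_2)=4(x_1-x_3)(x_2-x_4)$.
\end{example}

\section{Nonvanishing modulo the Tanisaki ideal}\label{sec:nonzero}

It remains to prove Proposition \ref{prop:heaviest}. We begin with its analogue for a tensor product of coinvariant rings.

\begin{definition}
A word $u\in\NN^n$ is \textbf{tight} on $A\subseteq[n]$ if, when the set $\{0\}\cup\{h_i(u):i\in A\}$ is listed in increasing order, consecutive elements differ by at most $n$.
\end{definition}

\begin{example}
The word $101001$ of Example \ref{ex:alg} is tight on each column of $U(w)$. Here $n=6$, and the heights on the three columns are $\{5,9,12\}$, $\{4,7\}$, and $\{2\}$.
\end{example}

\begin{lemma}\label{lem:tight}
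Partition $[n]$ into blocks, and let $J$ be the ideal generated by all $e_d(A)$ with $A$ a block and $d\ge1$. If $u$ is tight on every block, then $\xx^u$ is not a heaviest monomial of any element of $J$.
\end{lemma}

\begin{proof}
Call a monomial tight if its exponent word is tight on every block. Suppose that $v$ is not tight on a block $A$. Choose a gap of length greater than $n$, and let $K$ be the set of $i\in A$ whose heights lie above it. Write $\mathbf 1_K$ for the indicator vector of $K$. The heights on $K$ exceed $n$, so $z=v-\mathbf 1_K$ lies in $\NN^n$. Passing from $v$ to $z$ lowers these heights by only $n$, so they are still the $|K|$ largest on $A$. Now
\[
e_{|K|}(A)\,\xx^z=\sum_{L\subseteq A,\ |L|=|K|}\xx^{z+\mathbf 1_L}\in J,
\qquad
\wt(z+\mathbf 1_L)=\wt(z)+n^2|K|+2n\sum_{i\in L}h_i(z).
\]
The term $L=K$ is $\xx^v$, and all other terms are lighter. By induction on the weight, every monomial that is not tight is congruent modulo $J$ to a linear combination of lighter tight monomials.

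A tight monomial is determined by the relative order of its heights within each block. Indeed, $h_i$ must be the least integer congruent to $i$ modulo $n$ that exceeds the preceding height in its block (or exceeds $0$, if $h_i$ comes first). So there are at most $\prod_A|A|!$ tight monomials. They span $\CC[x_1,\ldots,x_n]/J\cong\bigotimes_A R_{|A|}$, which has dimension $\prod_A|A|!$, and hence they form a basis.

Finally, let a tight monomial $\xx^u$ be a heaviest monomial of $f$. When $f$ is expanded in this basis, no other monomial of $f$ contributes to the coefficient of $\xx^u$. That coefficient is therefore nonzero, and $f\notin J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:heaviest}]
Write $u=\cc(w)$ with $P(w)\in\SYT^{\unrhd\mu}$. By Theorem \ref{thm:blasiak}, the shape $\nu$ of $U(w)$ dominates $\mu$. Take the columns of $U(w)$ as the blocks in Lemma \ref{lem:tight}. It suffices to check that $u$ is tight on each column and that $I_\mu\subseteq J$.

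The bottom entry $i$ of a column has $u_i=0$, so $h_i(u)\le n$. Suppose that $j$ lies directly above $i$ in $U(w)$, and that $i$ and $j$ were placed in passes $s$ and $t$. Then $u_j+t=u_i+s+1$. Since $j$ was placed after $i$, either $t>s$, or $t=s$ and $j<i$. In both cases
\[
h_j(u)-h_i(u)=n(1+s-t)+j-i<n .
\]
Thus, starting from $0$ and reading the heights up a column, we never rise by more than $n$ in one step. Such a sequence cannot cross a gap of length greater than $n$, so $u$ is tight on the column.

Next let $|Y|=n-k$, and consider $\sum_d e_d(Y)y^d=\prod_{i\in Y}(1+x_iy)$. Modulo $J$, the factors indexed by any column contained in $Y$ have product $1$. At most $k$ columns are not contained in $Y$. Together they have at most $\nu'_1+\cdots+\nu'_k$ entries, exactly $k$ of which lie outside $Y$. Hence $e_d(Y)\in J$ whenever $d>\nu'_1+\cdots+\nu'_k-k$. Since $\mu'\unrhd\nu'$, this covers every generator of $I_\mu$.
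\end{proof}

\begin{thebibliography}{CGH26}

\bibitem[All94]{Allen} E.~E. Allen, \textit{The descent monomials and a basis for the diagonally symmetric polynomials}, J. Algebraic Combin. \textbf{3} (1994), 5--16.

\bibitem[ATY97]{ATY} S.~Ariki, T.~Terasoma, and H.-F. Yamada, \textit{Higher Specht polynomials}, Hiroshima Math. J. \textbf{27} (1997), 177--188.

\bibitem[Bla11]{BlaAffine} J.~Blasiak, \textit{Cyclage, catabolism, and the affine Hecke algebra}, Adv. Math. \textbf{228} (2011), 2292--2351.

\bibitem[Bla12]{Bla} J.~Blasiak, \textit{An insertion algorithm for catabolizability}, European J. Combin. \textbf{33} (2012), 267--276. The result used here is Theorem 3.4(ii),(vi) in arXiv:0908.1967.

\bibitem[CC24]{CC} E.~Carlsson and R.~Chou, \textit{A descent basis for the Garsia--Procesi module}, arXiv:2403.16278.

\bibitem[CGH26]{CGH} R.~Chou, M.~Gillespie, and M.~Hanada, \textit{Nonvanishing higher Specht polynomials and a construction for three row and hook shape Garsia--Procesi modules}, arXiv:2609.12255.

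\bibitem[CH25]{CH} R.~Chou and M.~Hanada, \textit{Representation theoretic bases for the $\Delta$-Springer module}, arXiv:2509.24252.

\bibitem[Ful97]{Fulton} W.~Fulton, \textit{Young tableaux}, Cambridge University Press, 1997.

\bibitem[Gil24]{Gil} M.~Gillespie, \textit{Higher Specht polynomials under the diagonal action}, arXiv:2402.05221.

\bibitem[GP92]{GP} A.~M. Garsia and C.~Procesi, \textit{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. \textbf{94} (1992), 82--138.

\bibitem[GR21]{GR} M.~Gillespie and B.~Rhoades, \textit{Higher Specht bases for generalizations of the coinvariant ring}, Ann. Comb. \textbf{25} (2021), 51--77.

\bibitem[GS84]{GS} A.~M. Garsia and D.~Stanton, \textit{Group actions on Stanley--Reisner rings and invariants of permutation groups}, Adv. Math. \textbf{51} (1984), 107--201.

\bibitem[Han25]{Han} M.~Hanada, \textit{A charge monomial basis of the Garsia--Procesi ring}, Algebr. Comb. \textbf{8} (2025), no.~6, 1617--1649.

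\bibitem[Las91]{Las} A.~Lascoux, \textit{Cyclic permutations on words, tableaux and harmonic polynomials}, Proceedings of the Hyderabad Conference on Algebraic Groups (1989), Manoj Prakashan, 1991, 323--347.

\bibitem[Sta99]{EC2} R.~P. Stanley, \textit{Enumerative combinatorics, Vol.~2}, Cambridge University Press, 1999.

\bibitem[SW00]{SW} M.~Shimozono and J.~Weyman, \textit{Graded characters of modules supported in the closure of a nilpotent conjugacy class}, European J. Combin. \textbf{21} (2000), 257--288.

\end{thebibliography}

\end{document}
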